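\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Est}{\textnormal{\textsc{Estimate}}}
\newcommand{\Phase}{\textnormal{\textsc{Phase}}}
\newcommand{\RoP}{\textnormal{\textsc{RoundOrPrice}}}

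\title{Optimal Approximation with Nearly-Linear Queries for Non-Monotone Submodular Maximization subject to a Matroid Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximization of a nonnegative, not necessarily monotone, submodular function over a matroid on $n$ elements. Chen, Gao, Lin, Sun, and Zhang recently showed that the optimal approximation ratio is a constant $\chi\in(0.464,0.471)$. Their algorithm makes $O_\eps(n^5\log^2 n)$ value queries and $O_\eps(n^{14}\log^6 n)$ independence queries. With nearly-linear queries, the best ratio known to us is $1/4-\eps$, although Terao has reached the optimal ratio in the monotone case.

We give a randomized $(\chi-\eps)$-approximation algorithm with $n\cdot\poly(1/\eps,\log n)$ value and independence queries. Its value queries take only $\poly(1/\eps,\log n)$ adaptive rounds. Hence, for every constant ratio other than $\chi$, the query complexity of the problem is either nearly linear or exponential. The proof combines a robust comparison inequality for $\chi$, a gradient estimator that tolerates rare large negative marginals, and a procedure that either rounds a fractional point or prices its infeasibility.
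\end{abstract}

\section{Introduction}

Maximizing a nonnegative submodular function over the independent sets of a matroid is a central problem of combinatorial optimization. The input is given by a value oracle and an independence oracle. Two questions have driven the area: which approximation ratio is achievable, and how many queries it takes.

For monotone functions, both questions have been answered. The continuous greedy algorithm of Calinescu, Chekuri, P\'al, and Vondr\'ak~\cite{CCPV} attains $1-1/e$, matching the lower bound of Nemhauser and Wolsey~\cite{NW}. The cost of a $(1-1/e-\eps)$-approximation was then reduced in a series of papers~\cite{BV,BFS,KT,BFdet,BFext}. Finally, Terao~\cite{Terao} showed that $\tilde O_\eps(n)$ queries to each oracle suffice.\footnote{We write $\tilde O_\eps$ to suppress a factor $\poly(1/\eps,\log n)$, and $O_\eps$ to suppress an arbitrary function of $\eps$.}

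Without monotonicity, even the first question stayed open for a long time. The ratio rose from $1/4$~\cite{LMNS} through $1/e$~\cite{FNS} to $0.401$~\cite{BF401}, against a hardness bound of $0.478$~\cite{OV}. In 2026, Aggarwal and Lu~\cite{AL} obtained $4/9$, Aggarwal and Du~\cite{AD} obtained $2\sqrt3-3$, and the hardness bound dropped below $0.471$~\cite{FK,AL}. Chen, Gao, Lin, Sun, and Zhang~\cite{CGLSZ} then closed the gap. They defined a constant $\chi$ such that $\chi-\eps$ is achievable in polynomial time, while $\chi+\eps$ requires exponentially many value queries.

The second question has remained wide open. The algorithm of~\cite{CGLSZ} makes about $n^5$ value queries and $n^{14}$ independence queries. For a general matroid, the best ratio we know of with nearly-linear queries is the $1/4-\eps$ of Han, Cao, Cui, and Wu~\cite{HCCW}. This leaves room for a trade-off in which better ratios need more queries. We show that there is no such trade-off.

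\subsection{Our Results}

Table~\ref{tab:known} compares our main theorem with earlier algorithms.

\begin{theorem}\label{thm:main}
For every $\eps>0$, there is a randomized algorithm that, given a nonnegative submodular function $f$ and a matroid on $n$ elements, returns an independent set of value at least $(\chi-\eps)f(\OPT)$ with high probability. It makes $n\cdot\poly(1/\eps,\log n)$ value and independence queries. The value queries are made in $\poly(1/\eps,\log n)$ adaptive rounds.
\end{theorem}

Together with the hardness theorem of~\cite{CGLSZ}, this gives a dichotomy.

\begin{corollary}\label{cor:dich}
Fix $\alpha\in(0,1]$. The randomized query complexity of $\alpha$-approximate nonnegative submodular maximization subject to a matroid constraint is $\tilde\Theta(n)$ if $\alpha<\chi$, and exponential if $\alpha>\chi$.
\end{corollary}

Theorem~\ref{thm:main} bounds queries and not running time. The algorithm samples from a finite distribution that depends only on $n$ and $\eps$. Obtaining this distribution costs no queries, but we prove no polynomial bound on the time needed to compute it. We also have not tried to optimize the degree of the polynomial, which is large.

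\begin{table}[t]
\centering\small
\begin{tabular}{@{}lcccc@{}}
\toprule
\textbf{Reference} & \textbf{Ratio} & \textbf{Value queries} & \textbf{Independence queries} & \textbf{Type}\\
\midrule
Han et al.~\cite{HCCW} & $1/4-\eps$ & $\tilde O_\eps(n)$ & $\tilde O_\eps(n)$ & D\\
Buchbinder and Feldman~\cite{BF401} & $0.401$ & $\poly(n)$ & $\poly(n)$ & R\\
Aggarwal and Lu~\cite{AL} & $4/9-\eps$ & $O_\eps(n^5)$ & $\poly(n)$ & R\\
Aggarwal and Du~\cite{AD} & $2\sqrt3-3-\eps$ & $\poly(n)$ & $\poly(n)$ & R\\
Chen et al.~\cite{CGLSZ} & $\chi-\eps$ & $n^{O_\eps(1)}$ & $n^{O_\eps(1)}$ & D\\
Chen et al.~\cite{CGLSZ} & $\chi-\eps$ & $O_\eps(n^5\log^2n)$ & $O_\eps(n^{14}\log^6n)$ & R\\
Theorem~\ref{thm:main} & $\chi-\eps$ & $\tilde O_\eps(n)$ & $\tilde O_\eps(n)$ & R\\
\bottomrule
\end{tabular}
\caption{Algorithms for nonnegative submodular maximization over a general matroid (D: deterministic, R: randomized).}
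\label{tab:known}
\end{table}

\subsection{Additional Related Work}

Under a cardinality constraint, Buchbinder, Feldman, and Schwartz~\cite{BFS} obtained $1/e-\eps$ with $O_\eps(n)$ queries. For matroids, Kulik, Oliveira, Schwartz, and Singh~\cite{KOSS} studied the non-monotone problem through a Poisson swap process.

Several of our tools adapt known ideas. Our preprocessing has the same purpose as the random greedy step of~\cite{BFS}, and it combines subsampled greedy~\cite{FHK} with adaptive sequencing~\cite{BRS}. Our rounding is a variant of swap rounding~\cite{CVZ}. It walks in the exchange graph in which Kobayashi and Terao~\cite{KT} search for cycles, but it never needs to close a cycle. We sparsify fractional points by Karger's argument of counting flats~\cite{Karger}, and our weighted entropy comes from multi-scale online learning~\cite{BDHN}.

\section{Preliminaries}

\subparagraph*{Basic Notation.}
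The ground set $\N$ has at most $n$ elements. We write $f(j\mid S)=f(S+j)-f(S)$, $x(S)=\sum_{j\in S}x_j$, and $\one_S$ for the indicator vector of $S$. Products, minima, and inequalities of vectors are coordinatewise. We assume that $1/\eps$ is an integer and that $\eps\le1/4$. ``With high probability'' means with probability $1-n^{-a}$ for any desired constant $a$.

\subparagraph*{Submodular Functions.}
The objective $f\colon2^\N\to\mathbb R_{\ge0}$ is submodular. Its multilinear extension $F(x)$ is the expected value of a set containing each $j$ independently with probability $x_j$. A smooth function on a unit cube is \emph{DR} if all entries of its Hessian are nonpositive. The function $F$ is DR.

\subparagraph*{Matroids.}
The matroid $\M=(\N,\I)$ has rank function $\rk$ and rank $r$. We delete its loops at the start, using $n$ queries. For $p\ge0$, the greedy algorithm shows that $\max_{I\in\I}p(I)=\int_0^\infty\rk(\{j:p_j\ge t\})\,dt$.

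\subparagraph*{Problem.}
We let $\OPT\in\I$ maximize $f$. An instance is \emph{normalized} if it has no loops and comes with known weights $c$ such that
\[
f(j\mid S)\le c_j,\qquad c_j\ge\frac1{2n},\qquad f(\emptyset)+c(I)\le1\qquad(j\in\N,\ S\subseteq\N,\ I\in\I).
\]
Then $c_j\le1$, $\partial_jF\le c_j$, and $f(I)\le1$ for $I\in\I$. Deleting elements keeps an instance normalized. Normalization gives no lower bound on marginals.

\subsection{Basic Facts on Submodular Functions}

\begin{fact}\label{fact:basic}
\leavevmode
\begin{enumerate}[(a)]
\item A DR function $H$ is concave on every segment with comparable endpoints. If $H\ge0$, $e$ is a vertex of the cube, and $\|z-e\|_\infty\le t\le1$, then $H(z)\ge(1-t)^2H(e)$.
\item If a random set $S$ disagrees with a set $O$ on each element with probability at most $\eps$, then $\E f(S)\ge(1-2\eps)f(O)$.
\end{enumerate}
\end{fact}

For (a), first lower the coordinates at which $e$ is $1$, and then raise the others. Each move covers at most a $t$-fraction of a segment with comparable endpoints. For (b), $\E f(S)$ is at least the Lov\'asz extension of $f$ at the marginals of $S$~\cite{Lovasz}, and all level sets between $\eps$ and $1-\eps$ equal $O$.

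\subsection{Binary Search Technique}

\begin{lemma}[\cite{Nguyen,CLSSW}]\label{lem:bs}
Let $A\in\I$, $A'\subseteq A$, and $j\notin A$. If some $j'\in A'$ satisfies $A+j-j'\in\I$, then one can be found with $O(\log n)$ independence queries.
\end{lemma}

\subsection{The Threshold of Chen, Gao, Lin, Sun, and Zhang}

Let $q\in(\mathbb Q\cap(0,1))^k$, and let $H(u,v)$ be a smooth function of $u,v\in[0,1]^k$. Its \emph{imbalances} are
\[
\nu^H_i(w)=(1-q_i)\,\partial_{u_i}H(w,w)-q_i\,\partial_{v_i}H(w,w)\qquad(i\in[k],\ w\in[0,1]^k).
\]
A \emph{balanced test} is a polynomial $J(u,v)$ with rational coefficients that is positive on the cube, has strictly negative Hessian entries there, and has all imbalances equal to zero. With $e=(\one,\mathbf 0)$, the constant of~\cite[Eq.~(1.1)]{CGLSZ} is
\begin{equation}\label{eq:chi}
\chi=\inf_{k,q,J}\ \frac{\max_{0\le w\le q}J(w,w)}{J(e)},
\end{equation}
where $J$ ranges over balanced tests.

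\begin{theorem}[{\cite[Theorem~2 and Section~3.3]{CGLSZ}}]\label{thm:hard}
For every fixed $\alpha>\chi$, a randomized $\alpha$-approximation needs exponentially many value queries, even on partition matroids.
\end{theorem}

Our proof of Theorem~\ref{thm:main} takes only the definition~\eqref{eq:chi} from that paper.

\subsection{Comparison Inequality}\label{sec:comp}

Fix an integer $k\ge1/\eps$ and put $q_i=(1-\eps)^i$. Consider a normalized instance and a point $x\in(q_k,1]^\N$ with $\ip cx\le2$. An element $j$ has \emph{type} $i\in[k]$ if $q_i<x_j\le q_{i-1}$.

For $w\in[0,1]^k$, let $w[x]$ be the vector that equals $w_i$ on the elements of type $i$. Let $w^{i\gets s}$ be $w$ with its $i$th coordinate replaced by $s$. The \emph{mass} of $w$ is
\[
m(w)=1+\sum_{i=1}^kw_i/q_i\ \le\ 4^k.
\]
Since $w[x]\le(m(w)-1)x$, we have $\ip c{w[x]}\le2(m(w)-1)$. For $j$ of type $i$, define
\begin{equation}\label{eq:h}
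h_j(w)=\int_0^{w_i}\bigl(c_j-\partial_jF(w^{i\gets s}[x])\bigr)\,ds,\qquad
b_j(w)=q_i\,m(w)\,c_j,\qquad
g^{i,w}_j=\frac{w_ic_j-h_j(w)}{q_i\,m(w)}.
\end{equation}
We set $g_j^{i,w}=0$ for elements of other types.

\begin{observation}\label{obs:h}
The function $h_j$ is nonnegative and nondecreasing in $w$, and deleting other elements does not increase it. For each $i$, the sum of $h_j(w)$ over the elements of type $i$ is at most $2m(w)$.
\end{observation}

\begin{proof}
The integrand is nonnegative and $\partial_jF$ is nonincreasing. The sum equals $w_i\sum_jc_j-F(w[x])+F(w^{i\gets0}[x])$, with $j$ ranging over type $i$. This is at most $f(\emptyset)+\ip c{w[x]}\le2m(w)$.
\end{proof}

\begin{lemma}[Robust comparison]\label{lem:comp}
There are a number $1\le\Gamma\le k^{O(1)}$ and a finitely supported distribution $\D$ on tuples $(\phi,w,i,\sigma)$, with $\phi,w\in[0,1]^k$, $\phi\le q$, $i\in[k]$, and $\sigma\in\{-1,1\}$, that have the following property. For every normalized instance, every $x$ as above, and every $O\in\I$,
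\[
\chi f(O)\le\E_{\D}\bigl[F(\phi[x])+\Gamma\sigma\ip{g^{i,w}}{\one_O-x}\bigr]+3\eps .
\]
Both $\Gamma$ and $\D$ depend only on $n$, $k$, and $\eps$.
\end{lemma}

The proof is in Appendix~\ref{app:comp}.

\subsection{Estimating $h_j(w)$}

\begin{lemma}\label{lem:est}
Let $\theta,\pi\in(0,1/2]$, and suppose in addition that $c_jx_j\ge\theta/n$ for all $j$. There is a procedure $\Est(i,w)$ that returns numbers $\hat h_j$ such that, with probability at least $1-\pi$,
\[
|\hat h_j-h_j(w)|\le\theta\bigl(h_j(w)+b_j(w)\bigr)\qquad\text{for all $j$ of type $i$}.
\]
It makes $O(n\theta^{-3}\log^3(n/(\theta\pi)))$ value queries in $O(\log n)$ rounds.
\end{lemma}

We call a run \emph{accurate} if these inequalities hold. The proof is in Appendix~\ref{app:est}.

\section{Technical Overview: Comparison with the Algorithms of Chen et al.\ and Terao}

\subparagraph*{The Earlier Analyses.}
Following~\cite{AL,AD}, Chen et al.\ attach to each feasible point $x$ a candidate solution and a direction $g$. Either the candidate is good, or $\ip g{\one_\OPT-x}$ is large. Projected gradient ascent then finds a good candidate in polynomially many steps. Terao's protected local search needs only $\poly(1/\eps)$ passes, but it relies on a monotone submodular potential. A direction with multipliers of both signs need not come from such a potential.

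\subparagraph*{The Analysis of Our Algorithm.}
We keep the comparison scheme of~\cite{CGLSZ}, but use multiplicative updates. These converge in polylogarithmically many phases if $|g_j|\le c_j\cdot\poly(1/\eps,\log n)$ for all $j$. Three obstacles stand in the way.

First, a comparison may evaluate $F$ at points whose value is far above $f(\OPT)$, where the gradients are huge. Lemma~\ref{lem:comp} says that a polylogarithmic multiplier suffices even after each gradient is scaled down according to the mass of its query point. To prove it, we repair an approximately balanced function by smoothing it at a length scale that grows with the mass.

Second, marginals can be very negative. An element of small weight may cancel the value of a heavy element that is rarely sampled. Its expected marginal then comes from events that a few sampled sets will miss. We therefore use each sampled set to draw just one element, with probability proportional to $c_j$ minus its marginal, by binary search. This makes $\tilde O_\eps(n)$ independent sets affordable. Elements whose \emph{expected} marginal is too negative are marked, left out of the comparison, and rewarded. The marked elements carry little of $x$, so if they carry much of $\OPT$, the reward itself makes progress.

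Third, we cannot afford to project onto the matroid polytope. We let $x$ be infeasible and round it anyway. The rounding returns prices that account for the value it lost, and we subtract these prices from the direction.

\section{Our Algorithm}

\subsection{Two Subroutines}

The first subroutine reduces the problem to normalized instances. Its proof is in Appendix~\ref{app:pre}.

\begin{lemma}[Preprocessing]\label{lem:pre}
With $O(n\log^3n)$ queries, and $O(\log^3n)$ rounds of value queries, one can compute a random $R\in\I$ and a number $Z\ge0$ such that:
\begin{enumerate}[(a)]
\item The value $V_R=\max\{f(S):R\subseteq S\in\I\}$ satisfies $\E V_R\ge(1-2\eps)f(\OPT)$.
\item $\E Z\le12f(\OPT)/\eps$.
\item If $Z=0$, then $V_R=0$. Otherwise, the function $f(R\cup\cdot)/Z$ on the non-loops of $\M/R$ is a normalized instance, with explicitly computed weights.
\end{enumerate}
\end{lemma}

From here to the end of Section~\ref{sec:phase}, the instance is normalized. The second subroutine is the only remaining user of the independence oracle. We construct it in Section~\ref{sec:phase}.

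\begin{lemma}[Round or price]\label{lem:rop}
Let $0\le y\le x\le\one$ and $\ip cx\le2$. There is a procedure $\RoP(x,y)$ that returns a random $S\in\I$ and a random vector $0\le p\le c$ such that, for every $O\in\I$,
\[
F(y)\le\E\bigl[f(S)+\ip p{x-\one_O}\bigr]+5\eps .
\]
It makes no value queries, and $\tilde O_\eps(n)$ independence queries in expectation.
\end{lemma}

\subsection{Parameters}

\begin{table}[t]
\centering
\caption{Parameters. Here $C$ is a large absolute constant and $\Gamma$ comes from Lemma~\ref{lem:comp}.}\label{tab:par}
\begin{tabular}{@{}lll@{}}
\toprule
Symbol & Value & Role\\
\midrule
$k$ & $\lceil C\eps^{-1}\ln(n/\eps)\rceil$ & number of types\\
$\Theta$ & $36k^2/\eps$ & threshold for marking\\
$L$ & $12k\Theta$ & bound on $|g_j|/c_j$\\
$\Lambda$ & $\Gamma(L+1)+2$ & bound on the update direction\\
$\theta$ & $\eps/\Lambda$ & accuracy of estimates\\
$\eta$ & $\eps/\Lambda^2$ & step size\\
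$T$ & $\lceil\ln(n/\theta)/(\eta\eps)\rceil$ & number of phases\\
\bottomrule
\end{tabular}
\end{table}

All parameters in Table~\ref{tab:par}, and their reciprocals, are at most $k^{O(1)}$ with an absolute exponent. Since $q_k\le(\eps/n)^C$, a large enough $C$ gives $q_k<\theta/n$. The iterates lie in the convex set
\[
\X=\{x:\ x^{\min}\le x\le\one,\ \ip cx\le2\},\qquad x^{\min}_j=\frac{\theta}{nc_j}.
\]
We have $q_k<x^{\min}_j\le1$ and $\ip c{x^{\min}}\le\theta$. So Lemmas~\ref{lem:comp} and~\ref{lem:est} apply to every $x\in\X$, also after deleting elements. Every call to $\Est$ uses failure probability $\pi=\theta/(4k^2)$.

\subsection{One Phase}

For $s\in\{0,\dots,2k\}$, let $w^s\in[0,1]^k$ have coordinates $\min\{1,2^sq_i\}$. Algorithm~\ref{alg:phase} returns a candidate $S$ and a direction $\ell$.

\begin{algorithm}[t]
\caption{$\Phase(x)$}\label{alg:phase}
\begin{algorithmic}[1]
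\State $X\gets\emptyset$ \Comment{marked elements}
\For{$i\in[k]$ and $s\in\{0,\dots,2k\}$}
\State run $\Est(i,w^s)$, and add to $X$ every $j$ of type $i$ with $\hat h_j>\Theta\,b_j(w^s)$\label{line:mark}
\EndFor
\State draw $(\phi,w,i,\sigma)$ from $\D$
\State run $\Est(i,w)$ on the instance with $X$ deleted\label{line:est}
\State compute $\hat g$ from $\hat h$ as in~\eqref{eq:h}, with $\hat g=0$ on $X$, and truncate $\hat g_j$ to $[-Lc_j,Lc_j]$
\State $y\gets\phi[x]\cdot\one_{\N\setminus X}$;\quad $(S,p)\gets\RoP(x,y)$
\State \Return $S$ and $\ell=\Gamma\sigma\hat g+c\one_X-p$
\end{algorithmic}
\end{algorithm}

\subsection{The Whole Algorithm}

Algorithm~\ref{alg:main} is mirror ascent on $\X$ for the divergence
\[
\mathrm{KL}(a\,\|\,x)=\sum_jc_j\Bigl(a_j\ln\frac{a_j}{x_j}-a_j+x_j\Bigr).
\]
The set $\X$ does not involve the matroid, so the projection needs no queries.

\begin{algorithm}[t]
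\caption{The algorithm for a normalized instance}\label{alg:main}
\begin{algorithmic}[1]
\State $x^1\gets x^{\min}$
\For{$t=1,\dots,T$}
\State $(S^t,\ell^t)\gets\Phase(x^t)$
\State $\tilde x_j\gets x_j^t\exp(\eta\ell_j^t/c_j)$ for all $j$;\quad $x^{t+1}\gets\arg\min_{a\in\X}\mathrm{KL}(a\,\|\,\tilde x)$
\EndFor
\State \Return the set $S^t$ of largest value
\end{algorithmic}
\end{algorithm}

\subsection{Invariants and Query Complexity of One Phase}

\begin{lemma}\label{lem:cost}
For $x\in\X$, the output of $\Phase(x)$ always satisfies $S\in\I$ and $|\ell_j|\le\Lambda c_j$. The phase makes $\tilde O_\eps(n)$ queries in expectation, and its value queries take $O(\log n)$ rounds.
\end{lemma}

\begin{proof}
The bound on $\ell$ follows from the truncation and from $0\le p\le c$. Since $\phi\le q$, we have $y\le x$, so Lemma~\ref{lem:rop} applies. There are at most $3k^2$ calls in Line~\ref{line:mark}, which run in parallel, and one call in Line~\ref{line:est}.
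\end{proof}

\section{Analysis of One Phase}\label{sec:phase}

\begin{lemma}[Phase lemma]\label{lem:phase}
For every $x\in\X$ and $O\in\I$, the output of $\Phase(x)$ satisfies
\[
\chi f(O)\le\E\bigl[f(S)+\ip\ell{\one_O-x}\bigr]+O(\eps).
\]
\end{lemma}

\subparagraph*{Plan of the Proof of Lemma~\ref{lem:phase}.}
Claim~\ref{clm:mark} shows that the marked elements carry little of $x$ and that all other elements have bounded gradients. Claim~\ref{clm:merge} rounds an average of independent sets, and we use it to prove Lemma~\ref{lem:rop}. We then apply Lemma~\ref{lem:comp} to the unmarked elements.

\begin{claim}\label{clm:mark}
Suppose that all calls in Line~\ref{line:mark} are accurate. Then $\ip{c\one_X}x\le\eps$. Moreover, in the instance with $X$ deleted, $h_j(w)\le Lb_j(w)$ and $|g_j^{i,w}|\le Lc_j$ for all $i$, $w$, and $j\notin X$.
\end{claim}

\begin{proof}
If the call for $(i,s)$ marks $j$, then accuracy and $\theta\le1/2$ give $h_j(w^s)\ge\Theta b_j(w^s)/3$. As $x_j\le2q_i$, it follows that $c_jx_j\le6h_j(w^s)/(\Theta m(w^s))$. By Observation~\ref{obs:h}, this call contributes at most $12/\Theta$ to $\ip{c\one_X}x$. There are at most $3k^2$ calls, so the total is at most $\eps$.

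If $j\notin X$, then accuracy gives $h_j(w^s)\le3\Theta b_j(w^s)$ for every $s$. Given $w$, take the least $s$ with $2^s\ge m(w)$. Then $w\le w^s$ and $m(w^s)\le1+k2^s\le4k\,m(w)$. Observation~\ref{obs:h} now gives $h_j(w)\le12k\Theta\,b_j(w)$, also after deleting $X$. Finally, for $j$ of type $i$ we have $g^{i,w}_j/c_j=(w_ic_j-h_j(w))/b_j(w)$ and $0\le w_ic_j\le b_j(w)$.
\end{proof}

\begin{claim}\label{clm:merge}
Let $z$ be the average of the indicators of $Q=2^d\ge2$ given independent sets, and let $0\le y'\le z$. One can find a random $S\in\I$ with $\E f(S)\ge F(y')-\eps$, using no value queries and $O(Qrd^2\eps^{-2}\log n)$ independence queries in expectation.
\end{claim}

\begin{proof}
Put $\gamma=\eps/d$. We first describe how to merge two independent sets $A$ and $B$.

Take $j\in B\setminus A$; the case $j\in A\setminus B$ is symmetric. If $A+j\in\I$, set $\mathrm{next}(j)=\bot$, and let the \emph{move at $j$} add $j$ to $A$.Otherwise, the circuit of $A+j$ is not contained in $B$, so Lemma~\ref{lem:bs} finds $j'\in A\setminus B$ with $A+j-j'\in\I$. Set $\mathrm{next}(j)=j'$, and let the move at $j$ replace $A$ by $A+j-j'$. After the move, $j$ lies in both sets and $\mathrm{next}(j)$ lies in neither.

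While $A\ne B$, perform the following step. Choose any $j_1\in A\triangle B$, and define $j_{t+1}=\mathrm{next}(j_t)$, with $\mathrm{next}(\bot)=\bot$. This walk may repeat elements. Draw $t\ge0$ with probability $\pi_t=\gamma(1-\gamma)^t$. If $t=0$, delete $j_1$ from the set that contains it. If $t\ge1$ and $j_t\ne\bot$, make the move at $j_t$.

Only the first $t$ steps of the walk are computed, at expected cost $O(\gamma^{-1}\log n)$. A step shrinks $A\triangle B$ with probability at least $\gamma$. So the merge costs $O(r\gamma^{-2}\log n)$ queries in expectation.

In one step, an element $j\in A\triangle B$ ends in both sets with probability $\sum_{t\ge1:j_t=j}\pi_t$, and in neither with probability $\sum_{t\ge1:j_t=j}\pi_{t-1}$. The first probability is exactly $1-\gamma$ times the second. Hence
\[
\psi=\one_{A\cap B}+\frac{1-\gamma}{2-\gamma}\,\one_{A\triangle B}
\]
is a martingale. A step raises at most one coordinate of $\psi$ and lowers at most one other. For a multilinear DR function $G$, the second-order term of such a change is nonnegative, so $G(\psi)$ is a bounded submartingale. Initially, $0\le\frac12(\one_A+\one_B)-\psi\le\frac\gamma2\one_{A\triangle B}$ and $c(A\triangle B)\le2$. Thus, if $\partial_jG\le\mu c_j$ for all $j$, the merged set $A'$ satisfies
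\begin{equation}\label{eq:merge}
\E G(\one_{A'})\ge G\bigl(\tfrac12(\one_A+\one_B)\bigr)-\mu\gamma .
\end{equation}

Now define $\tilde F(\psi)=F(\psi\cdot y'/z)$, with $0/0=0$. It is multilinear and DR, with $\partial_j\tilde F\le c_j$ and $\tilde F(z)=F(y')$. Merge the $Q$ sets along a complete binary tree. When merging two sets of total weight $\mu$, apply~\eqref{eq:merge} to $G(\psi)=\tilde F(z_0+\mu\psi)$, where $z_0$ is the contribution of the other current sets. Each level loses at most $\gamma$, so the final set $S'$ has $\E\tilde F(\one_{S'})\ge F(y')-\eps$. Obtain $S$ by keeping each $j\in S'$ independently with probability $y'_j/z_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rop}]
Let $K=\lceil\eps^{-2}\ln(n+1)\rceil$, and let $Q$ be the least power of two that is at least $4K^2/\eps^2$.

\emph{Sampling.} For each $j$, draw $K$ independent uniform numbers from $[0,1]$. Let $\hat x_j$ and $\hat y_j$ be the fractions of them below $x_j$ and $y_j$. Then $\hat y\le\hat x$, and $\E F(\hat y)=F(y)$ by multilinearity. The support $D$ of $\hat x$ satisfies $\E c(D)\le2K$.

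\emph{Packing.} Start from $\lambda^1=0\in[0,1]^D$. For $t=1,\dots,Q$, let $I_t$ be a greedy maximum-weight basis of $D$ for the weights $c\lambda^t$. Obtain $\lambda^{t+1}$ by truncating $\lambda^t+(\hat x-\one_{I_t})/\sqrt Q$ to $[0,1]^D$. In each coordinate this is online gradient ascent, whose regret is at most $\sqrt Q$~\cite{Zinkevich}. With $z=\frac1Q\sum_t\one_{I_t}$, we get
\[
\ip c{(\hat x-z)_+}\le\frac1Q\sum_t\ip{c\lambda^t}{\hat x-\one_{I_t}}+\frac{c(D)}{\sqrt Q}.
\]
Choose $t$ with the largest summand, and put $p^0=c\lambda^t$ and $I=I_t$.

\emph{Pricing.} For each $j\in\N$, find by binary search the shortest prefix of $I$, in greedy order, that spans $j$. Let $\tau_j$ be the $p^0$-weight of its last element, or $0$ if there is no such prefix. Set $p_j=\min\{c_j,\tau_j\}$. Then $p\ge p^0$ on $D$. For $a>0$, the set $\{j:\tau_j\ge a\}$ is the span of $\{j\in I:p_j^0\ge a\}$. Integrating its rank gives $p(O)\le p^0(I)$ for every $O\in\I$. Therefore
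\begin{equation}\label{eq:deficit}
\E\ip c{(\hat x-z)_+}\le\E\ip p{\hat x-\one_O}+\eps .
\end{equation}

Next we replace $\hat x$ by $x$ on the right. Let $\N_a=\{j:c_j\ge a\}$. The set $\{j:p_j\ge a\}$ is a flat of $\M|\N_a$, and there are at most $(n+1)^{\rk(\N_a)}$ such flats. Each fixed flat $Y$ satisfies
\[
\E\exp\bigl(\eps K(\hat x(Y)-x(Y))\bigr)\le\exp\bigl(Kx(Y)(e^\eps-1-\eps)\bigr)\le\exp\bigl(\eps^2Kx(\N_a)\bigr).
\]
Summing over the flats and using Jensen's inequality,
\[
\E\max_Y\bigl(\hat x(Y)-x(Y)\bigr)\le\eps\,x(\N_a)+\frac{\rk(\N_a)\ln(n+1)}{\eps K}\le\eps\bigl(x(\N_a)+\rk(\N_a)\bigr).
\]
Integrating over $a>0$ yields $\E\ip p{\hat x-x}\le\eps(2+1)=3\eps$.

\emph{Rounding.} Apply Claim~\ref{clm:merge} to $y'=\min\{\hat y,z\}$. Since $\partial_jF\le c_j$, we have $F(y')\ge F(\hat y)-\ip c{(\hat x-z)_+}$. Together with~\eqref{eq:deficit} and the previous paragraph, this proves the inequality. Packing costs at most $Qn$ queries, pricing costs $O(n\log n)$, and Claim~\ref{clm:merge} bounds the rest.
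\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
We use throughout that $\ip c{|\one_O-x|}\le3$. Condition on an outcome of the marking loop in which all calls are accurate. Let $g=g^{i,w}$ be computed in the instance with $X$ deleted, and extend it by zero. Lemma~\ref{lem:comp}, applied in that instance to $O\setminus X$, gives
\[
\chi f(O\setminus X)\le\E\bigl[F(y)+\Gamma\sigma\ip g{\one_O-x}\bigr]+3\eps .
\]
By normalization, $0\le\chi\le1$, and Claim~\ref{clm:mark},
\[
\chi f(O)-\chi f(O\setminus X)\le c(O\cap X)\le\ip{c\one_X}{\one_O-x}+\eps .
\]
If Line~\ref{line:est} is accurate, Claim~\ref{clm:mark} gives $|\hat g_j-g_j|\le\theta(L+1)c_j$. Otherwise, which has probability at most $\theta$, we still have $|\hat g_j-g_j|\le2Lc_j$. So replacing $g$ by $\hat g$ changes the expectation by at most $9\eps$. Adding the inequality of Lemma~\ref{lem:rop}, we obtain
\[
\chi f(O)\le\E\bigl[f(S)+\ip\ell{\one_O-x}\bigr]+18\eps .
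\]
The marking loop has an inaccurate call with probability at most $\theta$. Since $\chi f(O)-f(S)-\ip\ell{\one_O-x}\le1+3\Lambda$ always holds, this event costs at most $4\eps$ more.
\end{proof}

\section{Proof of the Main Theorem}

\begin{theorem}\label{thm:core}
On a normalized instance, Algorithm~\ref{alg:main} returns $S\in\I$ with $\E f(S)\ge\chi f(\OPT)-O(\eps)$. It makes $\tilde O_\eps(n)$ queries in expectation, with $\poly(1/\eps,\log n)$ rounds of value queries.
\end{theorem}

\begin{proof}
Let $a=\max\{\one_\OPT,x^{\min}\}$, which lies in $\X$. A Bregman projection onto $\X$ does not increase the divergence from $a$. Using $\eta\Lambda\le1$ and $e^s\le1+s+s^2$ for $|s|\le1$, we get
\[
\mathrm{KL}(a\,\|\,x^{t+1})\le\mathrm{KL}(a\,\|\,x^t)-\eta\ip{\ell^t}{a-x^t}+2\eta^2\Lambda^2 .
\]
Also $\mathrm{KL}(a\,\|\,x^1)\le c(\OPT)\ln(n/\theta)\le\ln(n/\theta)$ and $|\ip{\ell^t}{a-\one_\OPT}|\le\Lambda\theta$. Hence, in every run,
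\[
\frac1T\sum_{t=1}^T\ip{\ell^t}{\one_\OPT-x^t}\le\frac{\ln(n/\theta)}{\eta T}+2\eta\Lambda^2+\Lambda\theta\le4\eps .
\]
Apply Lemma~\ref{lem:phase} to each phase, conditioned on the past, and average over $t$. This bounds the expected average of the values $f(S^t)$ from below, and therefore their expected maximum. The query bounds follow from Lemma~\ref{lem:cost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:pre}. If $Z=0$, return $R$. Otherwise run Algorithm~\ref{alg:main} on the normalized instance, with $\eps^2$ in place of $\eps$, and add $R$ to its output. The expected value is at least
\[
\chi\,\E V_R-O(\eps^2)\,\E Z\ge(\chi-O(\eps))f(\OPT).
\]
Abort a run, returning $\emptyset$, once it exceeds $1/\eps$ times the bound on its expected number of queries. By Markov's inequality this loses at most $\eps f(\OPT)$.

No output has value above $f(\OPT)$. So, with probability at least $\eps$, a run has value at least its expectation minus $\eps f(\OPT)$. Take the best of $O(\eps^{-1}\log n)$ parallel runs, and rescale $\eps$.
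\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
Given Theorems~\ref{thm:main} and~\ref{thm:hard}, only an $\Omega(n)$ lower bound remains. Let $f(S)=|S|$, and let the matroid have a single, uniformly random, non-loop. An algorithm with $t$ queries outputs this element with probability at most $(t+1)/n$.
\end{proof}

\subsection{Monotone Functions}

The same framework recovers Terao's randomized theorem~\cite{Terao}, with polylogarithmically many rounds of value queries and without $\D$. In a phase, draw $s$ uniformly from $[0,1]$, and draw a set $R$ with independent marginals $sx$. Put $\hat g_j=e^{s-1}f(j\mid R-j)\in[0,c_j]$, $y=x$, and $\ell=\hat g-p$. For monotone $f$ we have $\ip{\nabla F(sx)}{\one_O}\ge f(O)-F(sx)$. Integration by parts gives the continuous form of the inequality of Filmus and Ward~\cite{FW},
\[
(1-1/e)f(O)\le F(x)+\E\ip{\hat g}{\one_O-x}.
\]
With Lemma~\ref{lem:rop}, this proves Lemma~\ref{lem:phase} with $1-1/e$ in place of $\chi$. The rest of the proof is unchanged.

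\begin{thebibliography}{99}\small
\bibitem{AD} Aggarwal and Du. Preprint, 2026. Theorem~6.3 and Corollary~6.4, as cited in~\cite{CGLSZ}.
\bibitem{AL} V.~Aggarwal and Y.~Lu. Geometry-dependent online and offline approximation for non-monotone DR-submodular maximization. arXiv:2610.00545.
\bibitem{BV} A.~Badanidiyuru and J.~Vondr\'ak. Fast algorithms for maximizing submodular functions. SODA 2014.
\bibitem{BRS} E.~Balkanski, A.~Rubinstein, and Y.~Singer. An optimal approximation for submodular maximization under a matroid constraint in the adaptive complexity model. STOC 2019.
\bibitem{BDHN} S.~Bubeck, N.~Devanur, Z.~Huang, and R.~Niazadeh. Online auctions and multi-scale online learning. EC 2017.
\bibitem{BF401} N.~Buchbinder and M.~Feldman. Constrained submodular maximization via new bounds for DR-submodular functions. STOC 2024.
\bibitem{BFdet} N.~Buchbinder and M.~Feldman. Deterministic algorithm and faster algorithm for submodular maximization subject to a matroid constraint. FOCS 2024.
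\bibitem{BFext} N.~Buchbinder and M.~Feldman. Extending the extension: Deterministic algorithm for non-monotone submodular maximization. STOC 2025.
\bibitem{BFS} N.~Buchbinder, M.~Feldman, and R.~Schwartz. Comparing apples and oranges: Query trade-off in submodular maximization. \emph{Math.\ Oper.\ Res.}, 2017.
\bibitem{CCPV} G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM J.\ Comput.}, 2011.
\bibitem{CLSSW} D.~Chakrabarty, Y.~T. Lee, A.~Sidford, S.~Singla, and S.~C. Wong. Faster matroid intersection. FOCS 2019.
\bibitem{CVZ} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. FOCS 2010.
\bibitem{CGLSZ} S.~Chen, Y.~Gao, K.~Lin, X.~Sun, and J.~Zhang. The optimal approximation threshold for nonnegative DR-submodular maximization under down-closed convex constraints. arXiv:2612.50790.
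\bibitem{FHK} M.~Feldman, C.~Harshaw, and A.~Karbasi. Greed is good: Near-optimal submodular maximization via greedy optimization. COLT 2017.
\bibitem{FK} M.~Feldman and A.~Kuhnle. Stronger hardness for submodular maximization subject to a matroid constraint. arXiv:2610.07387.
\bibitem{FNS} M.~Feldman, J.~Naor, and R.~Schwartz. A unified continuous greedy algorithm for submodular maximization. FOCS 2011.
\bibitem{FW} Y.~Filmus and J.~Ward. Monotone submodular maximization over a matroid via non-oblivious local search. \emph{SIAM J.\ Comput.}, 2014.
\bibitem{HCCW} K.~Han, Z.~Cao, S.~Cui, and B.~Wu. Deterministic approximation for submodular maximization over a matroid in nearly linear time. NeurIPS 2020.
\bibitem{Karger} D.~Karger. Random sampling and greedy sparsification for matroid optimization problems. \emph{Math.\ Program.}, 1998.
\bibitem{KT} Y.~Kobayashi and T.~Terao. Subquadratic submodular maximization with a general matroid constraint. ICALP 2024.
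\bibitem{KOSS} A.~Kulik, T.~Oliveira, R.~Schwartz, and M.~Singh. If it is good then drop it -- a spiteful Poisson process for submodular maximization. arXiv:2608.05062.
\bibitem{LMNS} J.~Lee, V.~Mirrokni, V.~Nagarajan, and M.~Sviridenko. Maximizing nonmonotone submodular functions under matroid or knapsack constraints. \emph{SIAM J.\ Discrete Math.}, 2010.
\bibitem{Lovasz} L.~Lov\'asz. Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}, 1983.
\bibitem{NW} G.~Nemhauser and L.~Wolsey. Best algorithms for approximating the maximum of a submodular set function. \emph{Math.\ Oper.\ Res.}, 1978.
\bibitem{Nguyen} H.~L. Nguyen. A note on Cunningham's algorithm for matroid intersection. Preprint, 2019.
\bibitem{OV} S.~Oveis Gharan and J.~Vondr\'ak. Submodular maximization by simulated annealing. SODA 2011.
\bibitem{Schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
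\bibitem{Terao} T.~Terao. Nearly-linear query algorithm for submodular maximization subject to a matroid constraint. arXiv:2611.05021.
\bibitem{Von} J.~Vondr\'ak. Symmetry and approximability of submodular maximization problems. \emph{SIAM J.\ Comput.}, 2013.
\bibitem{Zinkevich} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection{Omitted Proofs in Section~\ref{sec:comp}: Comparison Inequality}\label{app:comp}

Deriving a comparison by duality from a repaired test follows the plan of~\cite{CGLSZ}. Absorbing errors into a strictly concave term goes back to the symmetry gap technique~\cite{Von}. The new point is the mass-dependent tolerance in Lemma~\ref{lem:repair}.

For a point $(u,v)$, write
\[
w_i=q_iu_i+(1-q_i)v_i,\qquad d_i=u_i-v_i,\qquad W=\sum_iw_i,\qquad m=m(w).
\]
Moving $(u_i,v_i)$ in the direction $(1-q_i,-q_i)$ fixes $w$ and increases $d_i$ at unit rate. Hence a function of $w$ alone has zero imbalances, and $\sum_id_i\nu_i(w)$ has imbalances $\nu_i$. At the point $e$ we have $w=q$ and $m=k+1$.

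\begin{lemma}\label{lem:smooth}
If $J$ is smooth, nonnegative, and DR, and has zero imbalances, then $\max_{w\le q}J(w,w)\ge\chi J(e)$.
\end{lemma}

\begin{proof}
Fix a rational $t>0$. The function $t(1+k^2-W^2)$ is positive and has strictly negative Hessian entries. Let $P$ be a rational polynomial close to $J$ in the $C^3$ norm. Its imbalances are then small in the $C^2$ norm. For a close enough $P$, the polynomial $P-\sum_id_i\nu_i^P(w)+t(1+k^2-W^2)$ is a balanced test. Apply~\eqref{eq:chi}, and let $P\to J$ and then $t\to0$.
\end{proof}

Let $\mathcal H$ be the set of DR polynomials $H(u,v)$ of degree at most $n$ with $0\le H\le4m$ on the cube. It is convex and compact. For $H\in\mathcal H$, define
\[
\Pi_i^H(w)=\frac1{q_i}\int_0^{w_i}\nu^H_i(w^{i\gets s})\,ds .
\]

\begin{lemma}[Repair]\label{lem:repair}
There is $\delta\in[k^{-O(1)},1]$ with the following property. If $H\in\mathcal H$ satisfies $|\Pi_i^H(w)|\le\delta\,m(w)$ for all $i$ and $w$, then $\max_{\phi\le q}H(\phi,\phi)\ge\chi H(e)-\eps$.
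\end{lemma}

\begin{proof}
Recall that $1/\eps\le k$, and put
\[
\gamma=\frac\eps{64k},\qquad\kappa=\frac\eps{20k^3},\qquad\beta=\frac{\gamma\kappa}{32k},\qquad
\rho_i=q_i+\frac1m,\qquad\omega_i=\frac{q_i}{\rho_i}=\frac{q_im}{1+q_im}.
\]
We view $\rho_i$ and $\omega_i$ as functions of $m$. We use the rescaled derivatives $D_{u_i}=\partial_{u_i}$ and $D_{v_i}=\frac{q_i}{1-q_i}\partial_{v_i}$. For $a\in\{u_i,v_i\}$, write $\rho_a=\rho_i$ and $q_a=q_i$. Then $D_aw_i=q_i$, $D_am=1$, and $|D_ad_i|\le k$, while $D_a$ annihilates $w_l$ and $d_l$ for $l\ne i$.

\emph{Step 1: smoothing.}
Fix a smooth probability density supported inside $(0,1)$. Let $\xi\in[0,1]^k$ have independent coordinates with this density, and let $\varphi$ be their joint density. Define
\[
\Phi_\xi(u,v)=(1-2\gamma)(u,v)+\beta(\xi\omega,\xi\omega),\qquad\tilde H=\E_\xi[H\circ\Phi_\xi].
\]
All coordinates of $\Phi_\xi$ lie in $[0,1-\gamma]$. Its $w$-vector is $\bar w=(1-2\gamma)w+\beta\xi\omega$. As $\omega_l\le q_lm$, we have $m(\bar w)\le(1+k\beta)m\le2m$. By the chain rule,
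\[
D_aD_b(H\circ\Phi_\xi)=(D_a\Phi_\xi)^{\mathsf T}\,\nabla^2H\,(D_b\Phi_\xi)+\beta\sum_l\xi_l\,\omega_l''\,(\partial_{u_l}H+\partial_{v_l}H),
\]
where the derivatives of $H$ are taken at $\Phi_\xi$. The first term is nonpositive, because $\omega_l$ is increasing and so $D_a\Phi_\xi\ge0$. We can raise both $u_l$ and $v_l$ by $\gamma$ from the point $\Phi_\xi$. Hence concavity and $H\ge0$ give $\partial_{u_l}H+\partial_{v_l}H\ge-H(\Phi_\xi)/\gamma\ge-8m/\gamma$. Also $-2/m^2\le\omega_l''\le0$. Therefore
\begin{equation}\label{eq:hess1}
D_aD_b\tilde H\le\frac{16k\beta}{\gamma m}\le\frac\kappa2\,m\rho_a\rho_b .
\end{equation}

\emph{Step 2: removing the imbalances.}
Fix $i$. For a smooth function $\psi$ supported inside $(0,1)^k$, put $I_\psi(w)=\int\Pi_i^H(\bar w)\psi(\xi)\,d\xi$. By assumption, $|I_\psi|\le2\delta m\|\psi\|_1$.

The imbalance of $\tilde H$ is $\tilde\nu_i(w)=(1-2\gamma)\E_\xi\,\nu_i^H(\bar w)$. Since $\partial_{\xi_i}\bar w_i=\beta\omega_i$, we have $\nu_i^H(\bar w)=(\rho_i/\beta)\,\partial_{\xi_i}[\Pi_i^H(\bar w)]$. Similarly, for $a\in\{u_s,v_s\}$,
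\[
D_a[\Pi_i^H(\bar w)]=\Bigl(\frac{(1-2\gamma)\rho_s}\beta\,\partial_{\xi_s}+\sum_l\lambda_l\,\xi_l\,\partial_{\xi_l}\Bigr)[\Pi_i^H(\bar w)],
\qquad\lambda_l=\frac{\omega_l'}{\omega_l}=\frac1{m(1+q_lm)}.
\]
Integrating by parts gives
\begin{equation}\label{eq:parts}
\tilde\nu_i=-\frac{(1-2\gamma)\rho_i}\beta\,I_{\partial_i\varphi},\qquad
D_aI_\psi=-\frac{(1-2\gamma)\rho_s}\beta\,I_{\partial_s\psi}-\sum_l\lambda_l\,I_{\partial_l(\xi_l\psi)} .
\end{equation}
We have $\lambda_l\le1/m\le\rho_s$. For $t\le2$, the $t$th derivative of $\rho_s$ or $\lambda_l$ in $m$ is at most $O(m^{-t})$ times the function itself, in absolute value. Differentiate $\tilde\nu_i$ at most twice using~\eqref{eq:parts}. Each function $\psi$ that appears is a product of univariate functions. At most three of its factors differ from the fixed density, and these come from a fixed finite list. So $\|\psi\|_1=O(1)$, and with absolute constants,
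\begin{align*}
|\tilde\nu_i|&=O(\delta/\beta)\,m\rho_i,\\
|D_a\tilde\nu_i|&=O\bigl(\delta(k/\beta)^2\bigr)\,m\rho_i\rho_a,\\
|D_aD_b\tilde\nu_i|&=O\bigl(\delta(k/\beta)^3\bigr)\,m\rho_i\rho_a\rho_b .
\end{align*}
Let $B=\sum_id_i\tilde\nu_i(w)$. We have $|d_i|\le1$ and $\rho_i\le2$, and $D_ad_i$ is nonzero only for $a\in\{u_i,v_i\}$. Take $\delta=\kappa(\beta/k)^4/C_0$ for a large absolute constant $C_0$. The product rule gives
\begin{equation}\label{eq:hess2}
|B|\le\kappa m,\qquad|D_aD_bB|\le\frac\kappa2\,m\rho_a\rho_b .
\end{equation}

\emph{Step 3: restoring the DR property.}
Let $G=m\,(5k^2-\ln m-W-W^2/2)$. Since $\ln m\le2k$ and $W\le k$, we have $m\le G\le5k^2m$. Direct differentiation gives
\[
D_aD_bG=-\frac1m-(q_a+q_b)(1+W)-mq_aq_b\le-m\rho_a\rho_b .
\]
By~\eqref{eq:hess1} and~\eqref{eq:hess2}, the smooth function $J=\tilde H-B+\kappa G$ is DR and satisfies $J\ge\tilde H\ge0$. Its imbalances vanish by the choice of $B$.

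\emph{Step 4: comparing values.}
If $w\le q$, then $m\le k+1$, so $\bar w\le(1-2\gamma+\beta(k+1))q\le q$. As $B=0$ when $u=v$,
\[
J(w,w)\le\max_{\phi\le q}H(\phi,\phi)+10k^3\kappa=\max_{\phi\le q}H(\phi,\phi)+\eps/2 .
\]
On the other hand, $\|\Phi_\xi(e)-e\|_\infty\le2\gamma$ and $H(e)\le8k$. Fact~\ref{fact:basic}(a) gives $J(e)\ge(1-4\gamma)H(e)\ge H(e)-\eps/2$. Lemma~\ref{lem:smooth} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Let $\Gamma_0=8k/\delta$. Each tuple $(\phi,w,i,\sigma)$ defines a linear functional
\[
H\ \mapsto\ H(\phi,\phi)+\Gamma_0\,\sigma\,\frac{\Pi_i^H(w)}{m(w)}-\chi H(e).
\]
For every $H\in\mathcal H$, one of these functionals is at least $-\eps$. Indeed, either Lemma~\ref{lem:repair} applies, or the middle term can be made larger than $8k\ge H(e)$. The functionals form a compact subset of a finite-dimensional space, so their convex hull is compact. By the minimax theorem, some finite convex combination of them is at least $-\eps$ on all of $\mathcal H$. Let $\D$ be this combination, and let $\Gamma=(1-\eps)\Gamma_0$.

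Now take an instance, a point $x$, and $O\in\I$, and write $o=\one_O$. For $j$ of type $i$, put
\[
\alpha_j=q_i+(1-\eps)(o_j-x_j),\qquad
y_j(u,v)=\alpha_ju_i+(1-\alpha_j)v_i=w_i+(1-\eps)\,d_i\,(o_j-x_j).
\]
Since $(1-\eps)x_j\le q_i<x_j$, we have $\alpha_j\in[0,\eps]$ for $j\notin O$ and $\alpha_j\in[1-\eps,1]$ for $j\in O$.

Define $H(u,v)=F(y(u,v))$. The map $y$ is linear with nonnegative coefficients, so $H$ is a nonnegative DR polynomial of degree at most $n$. From $y\le w[x]+o+x$ we get
\[
H\le f(\emptyset)+\ip cy\le1+2(m-1)+1+2\le4m .
\]
Thus $H\in\mathcal H$. We have $H(\phi,\phi)=F(\phi[x])$, and $H(e)=F(\alpha)\ge f(O)-2\eps$ by Fact~\ref{fact:basic}(a). Finally, $\nu_i^H(w)=(1-\eps)\sum_j(o_j-x_j)\,\partial_jF(w[x])$, where $j$ ranges over type $i$. Hence
\[
\frac{\Pi_i^H(w)}{m(w)}=(1-\eps)\ip{g^{i,w}}{\one_O-x}.
\]
Substituting these three relations into the guarantee of $\D$ proves the lemma.
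\end{proof}

\subsection{Omitted Proof of Lemma~\ref{lem:est}: Estimating $h_j(w)$}\label{app:est}

\begin{proof}
Write $m=m(w)$, and put $\lambda=\ln(4n/\theta^2)$ and $U=(5+\lambda)m$. We describe one trial.

Give each element an independent uniform label in $[0,1]$. Let $R$ consist of the elements whose label is at most their coordinate in $w[x]$. Let $R_0$ be the part of $R$ outside type $i$, and list the remaining elements as $j_1,\dots,j_a$ by increasing label. With $R_t=R_0\cup\{j_1,\dots,j_t\}$, put
\[
\Delta_{j_t}=c_{j_t}-f(j_t\mid R_{t-1})\ge0,
\]
and put $\Delta_j=0$ for the other elements of type $i$. Conditioning on the label of $j$ shows that $\E\Delta_j=h_j(w)$.

The prefix sums $\Sigma_t=c(R_t\setminus R_0)-f(R_t)+f(R_0)$ are nondecreasing, and each costs $O(1)$ value queries. Draw $\tau$ uniformly from $(0,U]$. If $\tau\le\Sigma_a$, find by binary search the index $t$ with $\Sigma_{t-1}<\tau\le\Sigma_t$, and report $j_t$. Otherwise report nothing.

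We have $\Sigma_a\le1+c(R)$. Since $c_j\le1$ and $\E c(R)\le2(m-1)$,
\[
\E(\Sigma_a-U)_+\le\E e^{1+c(R)-U}\le e^{1+4(m-1)-U}\le e^{-\lambda}.
\]
Hence $U\Pr[j\text{ is reported}]$ lies between $h_j(w)-e^{-\lambda}$ and $h_j(w)$. Moreover, $b_j(w)\ge mc_jx_j/2\ge m\theta/(2n)$. So the bias $e^{-\lambda}$ is at most $\theta b_j(w)/2$.

Run $N$ independent trials in parallel, and let $\hat h_j$ be $U$ times the fraction that report $j$. By the Chernoff bound, $\hat h_j$ deviates from its mean by more than $\theta(h_j(w)+b_j(w))/2$ with probability at most $2\exp(-\theta^2Nb_j(w)/(12U))$. A union bound over $j$ shows that $N=O(n\theta^{-3}\lambda\log(n/\pi))$ suffices.
\end{proof}

\subsection{Omitted Proof of Lemma~\ref{lem:pre}: Preprocessing}\label{app:pre}

\begin{proof}
Write $V=f(\OPT)$ and $\tau_0=\max\{0,\max_jf(j\mid\emptyset)\}\le V$. We grow sets $R\subseteq A\in\I$, both initially empty. If $\tau_0>0$, process the thresholds $\tau=\tau_0,\tau_0/2,\dots$, ending with the first one that is at most $\tau_0/n$.

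Call $j$ \emph{live} if $j\notin A$, $A+j\in\I$, and $f(j\mid R)\ge\tau$. For a fixed $\tau$, the live set only shrinks. While it is nonempty, run the following \emph{batch}. Let $Y$ be the current live set. Repeatedly draw a uniformly random $j\in Y\setminus A$ with $A+j\in\I$, add it to $A$, and add it also to $R$ with probability $\eps$. End the batch as soon as at most half of $Y$ is live.

\emph{Queries.}
There are $O(\log^2n)$ batches. To implement one, scan $Y$ greedily in random order and toss all coins in advance. This generates a maximal sequence of draws without value queries. Then find the stopping point by binary search, and discard the later draws. Each probe computes a live set with $O(n)$ queries and one round of value queries.

\emph{Parts (b) and (c).}
At the end, let $c^0_j=\max\{0,f(j\mid R)\}$. Let $W_0$ be the maximum $c^0$-weight of an independent set of $\M/R$, and put $Z=2(f(R)+W_0)$. Then $V_R\le Z/2$. If $Z>0$, the weights $c_j=c_j^0/Z+1/(2n)$ satisfy (c).

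Let $\tau(j)$ be the threshold at which $j\in A$ was drawn, and let $A_\tau$ be the set $A$ after threshold $\tau$. No element is live at that moment, so $A_\tau$ spans every $j$ with $c_j^0\ge\tau$. Integrating ranks gives
\[
W_0\le\tau_0+\sum_\tau\tau|A_\tau|\le V+2\sum_{j\in A}\tau(j).
\]
Let $R^*$ consist of the elements of $R$ that were live when drawn. Each draw enters $R^*$ with conditional probability at least $\eps/2$. By submodularity, $\sum_{j\in R^*}\tau(j)\le f(R^*)\le V$. Hence $\E\sum_{j\in A}\tau(j)\le2V/\eps$, which gives (b).

\emph{Part (a).}
Fix $Y\subseteq\OPT$. Let $D$ consist of the elements of $A$ that lay in the span of $Y\cup R$ when they were drawn. At the end, $\rk(Y\cup R)=|Y|+|R\setminus D|$. The independent set $D\cup R$ lies in the span of $Y\cup R$, so $|D|\le|Y|$. Each element of $D$ entered $R$ by a fresh coin, and thus
\[
\E\bigl[\rk(Y\cup R)-|R|\bigr]=|Y|-\E|D\cap R|\ge(1-\eps)|Y| .
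\]
So $(1-\eps)\one_\OPT$ lies in the polymatroid of the expected rank function of $\M/R$, where we treat the elements of $R$ as loops. The polymatroid of a sum is the sum of the polymatroids~\cite[Chapter~44]{Schrijver}. Hence there is a random $O'\subseteq\OPT$, coupled with $R$, such that $O'\cup R\in\I$ and each element of $\OPT$ lies in $O'$ with probability $1-\eps$.

Every element is drawn at most once, so it lies in $R$ with probability at most $\eps$. Fact~\ref{fact:basic}(b) now gives $\E V_R\ge\E f(O'\cup R)\ge(1-2\eps)V$.
\end{proof}

\end{document}
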